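# Sharp Thresholds for Parallel Learning with and without a Teacher

Claude

*Autonomous unpublished manuscript*

**Abstract.** A multitasking Hebbian network learns $K$ sparse archetypes from $M$ noisy examples of each. At low storage, its statistical pressure has been stated to be the same under supervised and unsupervised training. We compute both pressures without any ansatz and show that they can differ. For large data-sets of entropy $\rho$, we prove that they coincide for every $K$, every dilution $d$ and every noise level if and only if $\rho\le\rho_*\approx1.89$, the root of $\mathbb E|Z+\rho^{-1/2}|=1$ with $Z$ a standard Gaussian. For undiluted archetypes we solve the unsupervised network at all $\rho$: its pressure is the larger of a generalization branch and a memorization branch. Finally, when $K\to\infty$, the supervised network has a macroscopic overlap with an archetype at some noise level if and only if $d<2/[3(1+\rho)^2]$.

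## 1 Introduction

A learning machine seldom meets its inputs one at a time, and it is not always told which of them belong together. Hebbian networks allow both difficulties to be studied exactly. The Hopfield model [2, 3] retrieves a single pattern. If a fraction $d$ of the pattern entries is blank, the neurons left free by one pattern can align with others. This is the multitasking network of [4], whose pure, hierarchical and symmetric states were classified by local stability in [5].

Hebbian learning from noisy examples goes back to Fontanari [6], who showed by mean-field methods that mixtures of examples can represent an unseen archetype. The first-order passage from retrieving examples to retrieving archetypes was observed numerically in [7]. The supervised and unsupervised rules used here come from [8, 9], and spectral criteria for generalization are given in [10]. For independent binary patterns, the free energy is known rigorously at low storage [11, 12] and, recently, at every load [13].

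The closest work is that of Agliari, Alessandrelli, Barra and Ricci-Tersenghi [1], who combined dilution with learning. Their main theorem gives one formula for the low-storage pressure of both protocols. Its derivation takes the overlaps with the $M$ examples of a class to concentrate on a common value. Their phase diagram rests on local stability, and their threshold for learning on the hierarchical ansatz and a chosen confidence level.

We remove these assumptions. The common-value property can fail, and the two pressures then differ. We find the exact range of data-set entropies in which it holds for all other parameters, and we obtain an equilibrium threshold for learning that contains no adjustable constant.

Section 2 defines the model. Section 3 gives the pressures (Sec. 3.1), the threshold for the teacher (Sec. 3.2) and the threshold for learning (Sec. 3.3). Section 4 concludes. Appendix A proves the two inequalities behind the thresholds, and Appendix B proves the theorems.

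## 2 Multitasking Hebbian networks trained on examples

### 2.1 From archetypes to data-sets

**Definition 1.** Let $d\in[0,1)$, $p=1-d$ and $r\in(0,1)$. The archetype entries $\xi_i^\mu$ ($i\le N$, $\mu\le K$) equal $0$ with probability $d$ and $\pm1$ with probability $p/2$ each. The examples are $\eta_i^{\mu,a}=\xi_i^\mu\chi_i^{\mu,a}$ ($a\le M$), where $\chi_i^{\mu,a}=\pm1$ has mean $r$. All the $\xi$'s and $\chi$'s are independent. The data-set entropy is $\rho=(1-r^2)/(Mr^2)$, and we put
$$\theta=\frac1{1+\rho},\qquad \kappa=1-\theta,\qquad s=\rho^{-1/2},\qquad \Lambda=Mr^2(1+\rho)=\frac{1-r^2}{\kappa}.$$

Collect the data at site $i$ in the array $X_i=(\eta_i^{\mu,a}/\sqrt{p\Lambda})_{\mu,a}\in\mathbb R^{K\times M}$, and let $X$ be a generic copy. Let $P$ be the orthogonal projection onto arrays that do not depend on $a$, and let $P^\perp=\mathrm{Id}-P$. Then
$$\mathbb E\,XX^{\top}=P+\kappa P^\perp\le \mathrm{Id}.\tag{1}$$
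For an array $x$ with rows $x_\mu\in\mathbb R^M$, write $\lambda_\mu=M^{-1/2}\sum_a x_{\mu a}$. These are the coordinates of $Px$.

### 2.2 Cost functions and order parameters

**Definition 2.** For $\sigma\in\{\pm1\}^N$, the example overlaps and the Mattis magnetizations are
$$q=\frac1N\sum_i\sigma_iX_i,\qquad m_\mu=\frac1N\sum_i\xi_i^\mu\sigma_i .$$
The cost functions are
$$\mathcal H^{\rm sup}=-\frac N2|Pq|^2,\qquad \mathcal H^{\rm unsup}=-\frac N2|q|^2 .$$
For either one, $\mathcal Z=\sum_\sigma e^{-\beta\mathcal H}$ is the partition function, $\omega$ is the Boltzmann–Gibbs average, and $\mathcal A_N=N^{-1}\mathbb E\ln\mathcal Z$ is the quenched statistical pressure.

These are exactly the cost functions of [1]. The teacher removes $P^\perp q$, the part of the overlap that distinguishes examples of the same class.

**Definition 3.** The network *learns* if, for some $c>0$, $\max_\mu|m_\mu|\ge c$ with probability tending to one. It *does not learn* if $\max_\mu|m_\mu|\to0$ in probability. Probabilities refer to the joint law of the data and of $\sigma$ at equilibrium.

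Throughout, $L(y)=\ln2\cosh y$. The variables $Z$ (standard Gaussian), $\varepsilon,\varepsilon_1,\varepsilon_2,\dots$ (uniform signs) and $B$ (Bernoulli with mean $p$) are independent.

## 3 Parallel learning: the equilibrium picture

### 3.1 The statistical pressure of the two protocols

Define
$$F(x)=\mathbb E L(x\cdot X)-\frac{|x|^2}{2\beta},\qquad \bar m_\mu(x)=\mathbb E[\xi^\mu\tanh(x\cdot X)],$$
$$\mathcal A^{\rm sup}=\max_{x=Px}F(x),\qquad \mathcal A^{\rm unsup}=\max_xF(x).$$

**Theorem 1.** Put $(\Pi,\alpha)=(P,K/N)$ in the supervised case and $(\Pi,\alpha)=(\mathrm{Id},KM/N)$ in the unsupervised case. If $\alpha\le1$, then $\mathcal A_N\ge\mathcal A$, and each of
$$\mathcal A_N-\mathcal A,\qquad \mathbb E\,\omega[\mathcal A-F(\beta\Pi q)],\qquad \mathbb E\,\omega\big[\max_\mu|m_\mu-\bar m_\mu(\beta\Pi q)|\big]$$
is at most $C\sqrt\alpha$, where $C$ depends only on $\beta$.

In the supervised case, the stationarity conditions for $F$ are the self-consistency equations of [1], with $\lambda_\mu=\beta\sqrt{(1+\rho)/p}\;\bar n_\mu$. The unsupervised maximum runs over a larger space, and the extra directions can matter.

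**Proposition 1.**

(i) If $\beta\le1+1/\rho$, then $\mathcal A^{\rm unsup}=\mathcal A^{\rm sup}$ for all $K$, $M$ and $d$.

(ii) If $K=1$, $M=2$ and $d=0$, then
$$\mathcal A^{\rm unsup}-\mathcal A^{\rm sup}\ge\frac{\beta(1-r^2)^2}{4(1+r^2)}-\ln2 .$$

Part (ii) shows that the equality in Theorem 1 of [1] does not hold in the generality stated there.

### 3.2 Large data-sets: when the teacher matters

**Definition 4.** In the *large data-set regime*, $\beta$, $d$ and $\rho>0$ are fixed, while $N,M\to\infty$ with $r=(1+M\rho)^{-1/2}$ and $\alpha\to0$. The number $K$ may vary with $N$ in any way compatible with $\alpha\to0$.

Theorems 2–4 and Corollary 1 refer to this regime, in which the Gaussian approximation used for the phase diagrams of [1] becomes exact. Set
$$Y=s\varepsilon+Z,\qquad U=\sqrt\kappa\,Y,\qquad V=BU/\sqrt p,$$
so that $U$ and $V$ have unit variance. With independent copies $V_\mu$ of $V$, the supervised functional becomes
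$$G_K(\lambda)=\mathbb E L\Big(\sum_{\mu\le K}\lambda_\mu V_\mu\Big)-\frac{|\lambda|^2}{2\beta}.$$
The mean $\mathbb E|s+Z|$ increases strictly with $s>0$. Let $s_*\approx0.727$ be the point where it equals $1$, and let $\rho_*=s_*^{-2}\approx1.89$.

**Theorem 2.**

(a) Let $\rho\le\rho_*$. For every $\beta$, $d$ and $K$, we have $\mathcal A_N^{\rm unsup}-\mathcal A_N^{\rm sup}\to0$. Moreover, $|P^\perp q|\to0$ in probability in the unsupervised network.

(b) Let $\rho>\rho_*$, and let $d=0$ or $K=1$. Then $\lim(\mathcal A_N^{\rm unsup}-\mathcal A_N^{\rm sup})>0$ whenever
$$\beta>\frac{2\ln2}{\kappa\,[1-(\mathbb E|Y|)^2]}.$$

Thus the teacher is dispensable for all $(K,d,\beta)$ exactly when $Mr^2/(1-r^2)\ge s_*^2\approx0.529$. Part (a) requires no knowledge of the equilibrium state, which may be pure, hierarchical, parallel or of any other kind.

In the cases covered by part (b), the unsupervised network can be solved at every noise level. Define
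$$\mathcal A_{\rm gen}=\max_y\Big\{\mathbb EL(yU)-\frac{y^2}{2\beta}\Big\},\qquad \mathcal A_{\rm mem}=\max_y\Big\{L(y)-\frac{y^2}{2\kappa\beta}\Big\}.$$
The first branch describes alignment with the average of one class, and the second describes alignment with a single example.

**Theorem 3.** Let $d=0$. For every $\beta$, $\rho$ and $K$,
$$\mathcal A_N^{\rm sup}\to\mathcal A_{\rm gen},\qquad \mathcal A_N^{\rm unsup}\to\max\{\mathcal A_{\rm gen},\mathcal A_{\rm mem}\}.$$
If $\mathcal A_{\rm mem}>\mathcal A_{\rm gen}$, the unsupervised network does not learn. For $K=1$ and arbitrary $d$, each limit $\mathcal A$ above is replaced by $d\ln2+p\mathcal A$.

**Corollary 1.** Let $d=0$. The supervised network learns at every $\beta>1$, whatever $\rho$. The unsupervised network learns at every $\beta>1$ if and only if $\rho\le\rho_*$.

### 3.3 Many archetypes: the parallel state and the threshold for learning

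Define the dilution threshold and the pressure of Gaussian patterns by
$$d_*(\rho)=\frac{2}{3(1+\rho)^2},\qquad \mathcal A_{\rm G}=\max_y\Big\{\mathbb EL(yZ)-\frac{y^2}{2\beta}\Big\}.$$

**Theorem 4.** Consider the supervised network with $K\to\infty$.

(a) If $d\ge d_*$, then at every $\beta$ we have $\mathcal A_N\to\mathcal A_{\rm G}$ and the network does not learn.

(b) If $d<d_*$, there is $\beta_1>1$ such that the network learns for all $\beta\in(1,\beta_1)$.

(c) If $d>d_*$ and $\beta>1$, then for all large $K$ every maximizer of $G_K$ is a parallel state: $|\lambda_1|=\dots=|\lambda_K|>0$.

For the unsupervised network, (a) holds when $\rho\le\rho_*$, and (b) holds for every $\rho$.

For $0<d<2/3$, the condition $d<d_*$ reads
$$M>\frac{1-r^2}{r^2}\Big(\sqrt{\frac{2}{3d}}-1\Big)^{-1}.$$
For $d\ge2/3$ it fails for every $\rho$. Above the threshold dilution the network still orders at $\beta>1$, but its signal is shared equally among all archetypes.

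**Remark.** The condition $d<d_*$ is equivalent to $\mathbb EV^4<3$. This fourth-moment criterion is known to select pure states near the critical temperature [3]. Parts (a) and (c) show that, beyond it, the global equilibrium is determined at every temperature.

## 4 Conclusions

Two thresholds govern the network at low storage. For $\rho\le\rho_*$, unsupervised training treats all the examples of a class alike, and the equivalence stated in [1] holds for large data-sets. For $\rho>\rho_*$, memorization of an example can prevail. With many archetypes, the line $d=d_*(\rho)$ separates the supervised networks that learn at some temperature from those that never do.

These results concern equilibrium, and they do not address metastable states or dynamics. When $K\ge2$, $d>0$ and $\rho>\rho_*$, Theorem 1 gives both pressures, but we have not located the boundary where they separate. For $0<d<d_*$, we have not determined the whole set of temperatures at which learning occurs.

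## Appendix A. Two comparison inequalities

### A.1 A convex-order inequality

Write $W\preceq W'$ if $\mathbb Eh(W)\le\mathbb Eh(W')$ for every convex $h$. For centered variables it suffices to test $h(y)=(y-t)_+$. The order is preserved by adding an independent variable.

**Lemma 1.** If $s\ge s_*$ and $\sum_jb_j^2+c^2=1$, then $\sum_jb_j\varepsilon_j+cY\preceq Y$.

The choice $b_1=1$, $h(y)=|y|$ shows that $s\ge s_*$ is necessary. The proof passes through a two-point inequality, in the spirit of Bobkov [14].

*Proof.* We can absorb one sign at a time, so it suffices to treat $W=b\varepsilon_1+cY$ with $b,c\ge0$ and $b^2+c^2=1$.

Let $\varphi$ and $\bar\Phi$ be the standard Gaussian density and tail. Parametrize $t\in\mathbb R$ by
$$u=\mathbb P(Y>t)=\tfrac12[\bar\Phi(t-s)+\bar\Phi(t+s)],$$
and put $I(u)=\mathbb E[Y;Y>t]$. Then $I=f+g$, where
$$f(u)=\tfrac12[\varphi(t-s)+\varphi(t+s)],\qquad g(u)=\tfrac s2[\bar\Phi(t-s)-\bar\Phi(t+s)].$$
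The function $I$ is symmetric about $1/2$ and vanishes at $0$ and $1$. It satisfies $I'=t$, $I''=-1/f$ and $I(1/2)=\mathbb E|Y|/2$.

Fix a level $t'$, and write $\mathbb P(W>t'\mid\varepsilon_1=\pm1)=u\pm\delta$. With $J=\frac12[I(u+\delta)+I(u-\delta)]$, we have
$$\mathbb E(W-t')_+\le b\delta+cJ-t'u,\qquad I(u)-t'u\le\mathbb E(Y-t')_+ .$$
By Cauchy–Schwarz and symmetry, it is enough to prove
$$\delta^2+J^2\le I(u)^2\qquad(0\le\delta\le u\le\tfrac12).\tag{2}$$

*Step 1: monotonicity in $s$.* Write $\varphi_\pm=\varphi(t\pm s)$. At fixed $u$,
$$\partial_st=\tanh(st),\qquad \partial_sf=-\frac{2s\varphi_+\varphi_-}{\varphi_++\varphi_-}<0 .$$
Hence both
$$I(u)=\int_0^1\frac{\min(u,u')-uu'}{f(u')}\,du'\qquad\text{and}\qquad I(u)-J=\frac12\int_{-\delta}^{\delta}\frac{\delta-|y|}{f(u+y)}\,dy\tag{3}$$
increase with $s$, and so does $I^2-J^2=(I-J)(I+J)$. For each $(u,\delta)$, it therefore suffices to prove (2) at one value $s\le s_*$.

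The mean $\mathbb E|Y|=s[1-2\bar\Phi(s)]+2\varphi(s)$ equals $0.989\ldots$ at $s=1/\sqrt2$ and $1.012\ldots$ at $s=3/4$. Thus $1/\sqrt2<s_*<3/4$. We also have
$$f'(u)=t-s\tanh(st),\qquad g'(u)=s\tanh(st).$$
For $s<1$, both $f$ and $g$ are therefore concave on $[0,1]$ and increasing on $[0,1/2]$. Both vanish at $0$.

*Step 2: $\delta\le0.4$.* Take $s=1/\sqrt2$. Since $1/f$ is convex, (3) gives $0\le J\le I-\delta^2/(2f)$. Hence
$$\delta^2+J^2\le I^2-\frac{\delta^2\,(4fg-\delta^2)}{4f^2},$$
and we need only $4fg\ge\delta^2$.

Let $u_0$ correspond to $t=s$. The values $\varphi(0)=0.3989\ldots$, $\varphi(\sqrt2)=0.1467\ldots$ and $\bar\Phi(\sqrt2)=0.0786\ldots$ give
$$u_0<0.29,\qquad f(u_0)>0.272,\qquad g(u_0)>0.148 .$$
So $4fg>0.16\ge\delta^2$ on $[u_0,1/2]$. For $u\le u_0$, concavity gives $4fg\ge0.16\,(u/u_0)^2\ge u^2\ge\delta^2$.

*Step 3: $\delta>0.4$.* Take $s=s_*$ and put $z=1/2-\delta<0.1$. The points $1-u-\delta$ and $u-\delta$ have mean $z$, so $J\le I(z)$ by symmetry and concavity. Hölder's inequality and $\mathbb EY^4=s^4+6s^2+3<6.7$ give
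$$J^2\le\tfrac14(\mathbb EY^4)^{1/2}(2z)^{3/2}\le0.6\,z .$$
Next, $f(1/2)=\varphi(s_*)>0.3$, so $f\ge0.24$ on $[0.4,0.5]$ by concavity. Since $I(1/2)=1/2$, $I'(1/2)=0$ and $u\ge1/2-z$, we get $I(u)\ge1/2-2.1z^2$. Consequently
$$I(u)^2-\delta^2-J^2\ge\big(\tfrac14-2.1z^2\big)-\big(\tfrac12-z\big)^2-0.6z=z(0.4-3.1z)\ge0.\qquad\square$$

### A.2 A bound on characteristic functions

Comparing characteristic functions and factorizing entire functions are standard tools for Khinchin inequalities [15, 16].

**Lemma 2.** If $d\ge2\theta^2/3$, then $\widehat V(t):=\mathbb E\cos(tV)>e^{-t^2/2}$ for every $t\ne0$.

*Proof.* Let $\psi(t)=\mathbb E\cos(tU)=e^{-\kappa t^2/2}\cos(\sqrt\theta\,t)$. After rescaling $t$, the claim becomes
$$1-\psi(t)<\int_0^tye^{-py^2/2}\,dy\qquad(t>0).\tag{4}$$
The right side decreases with $p$, so we may take $p=1-2\theta^2/3$. With $z=\sqrt\theta\,t$,
$$-\psi'(t)=te^{-\kappa t^2/2}k(z),\qquad k(z)=\kappa\cos z+\theta\,\frac{\sin z}z .$$
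The squares of the zeros of $k$ are the eigenvalues of $-d^2/dy^2$ on $[0,1]$ with boundary conditions $h(0)=0$ and $\kappa h'(1)+\theta h(1)=0$. They are therefore real and positive. Hadamard's theorem and the Taylor expansion of $k$ give
$$k(z)=\prod_j\Big(1-\frac{z^2}{z_j^2}\Big),\qquad \sum_jz_j^{-2}=\frac12-\frac\theta3 .$$
Below the first zero $z_1$, it follows that
$$k(z)<e^{-(1/2-\theta/3)z^2}=e^{-(p-\kappa)t^2/2}.$$
On $[z_1,\pi]$ we have $k\le0$, because $zk(z)/\sin z=\kappa z\cot z+\theta$ decreases on $(0,\pi)$. Thus $-\psi'(t)<te^{-pt^2/2}$ for $0<z\le\pi$, and integration proves (4) in that range. For $z>\pi$, we have $\psi(t)\ge\psi(\pi/\sqrt\theta)$, while the right side of (4) increases with $t$. $\square$

## Appendix B. Proofs

### B.1 Proof of Theorem 1

We work in the range of $\Pi$, which has dimension $\alpha N$, and write $X,q$ for $\Pi X,\Pi q$. By (1), $\mathbb E|x\cdot X|\le|x|$ and $\mathbb E|X|^2\le\alpha N$.

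Let $h_i$ be $1$-Lipschitz functions that vanish at $0$, where $h_i$ may depend on the data at site $i$. Symmetrization and contraction [17, Lemma 6.3 and Theorem 4.12] give
$$\mathbb E\sup_{|x|\le b}\Big|\frac1N\sum_i\big[h_i(x\cdot X_i)-\mathbb Eh_i(x\cdot X_i)\big]\Big|^2\le16b^2\,\mathbb E\Big|\frac1N\sum_i\varepsilon_iX_i\Big|^2\le16b^2\alpha.\tag{5}$$
Put $F_N(x)=N^{-1}\sum_iL(x\cdot X_i)-|x|^2/(2\beta)$. Let $\Delta_0=\sup_{|x|\le\beta}|F_N-F|$, and let $\Delta_1$ be the supremum in (5), before squaring, for $h_i=|\cdot|$ and $b=1$. Both have $L^2$ norm at most $C\sqrt\alpha$. Also, $|q|\le1+\Delta_1$ for every $\sigma$.

*Lower bound.* Since $\beta|q|^2/2\ge x\cdot q-|x|^2/(2\beta)$, we have $\mathcal Z\ge e^{NF_N(x)}$ for every $x$. Hence $\mathcal A_N\ge\mathcal A$.

*Upper bound.* Draw $\sigma$ from the Gibbs measure, and then draw $x$ from the Gaussian law with mean $\beta q$ and covariance $(\beta/N)\mathrm{Id}$. Denote this joint average by $\langle\cdot\rangle$. The density of $x$ is
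$$\mathcal Z^{-1}\Big(\frac N{2\pi\beta}\Big)^{\alpha N/2}e^{NF_N(x)}.$$
Its entropy is at most that of an isotropic Gaussian with the same second moment. This gives
$$\frac1N\ln\mathcal Z\le\langle F_N(x)\rangle+\frac\alpha2\ln\frac{e\langle|x|^2\rangle}{\beta\alpha}.$$
Since $\mathbb E\langle|x|^2\rangle\le C$, the last term has expectation at most $C\sqrt\alpha$.

Let $u$ be the projection of $\beta q$ onto the ball of radius $\beta$. Then $|u-\beta q|\le\beta\Delta_1$ and $\langle|x-u|\rangle\le\beta\Delta_1+\sqrt{\beta\alpha}$. As $L$ is $1$-Lipschitz,
$$F_N(x)\le F(u)+\Delta_0+(2+\Delta_1)|x-u|,\qquad F(u)\le F(\beta q)+\beta\big(2\Delta_1+\tfrac12\Delta_1^2\big).$$
Therefore
$$\mathcal A\le\mathcal A_N\le\mathbb E\,\omega[F(\beta q)]+C\sqrt\alpha\le\mathcal A+C\sqrt\alpha,$$
which proves the first two bounds.

*Magnetizations.* Given $x$, the spins are independent with means $\tanh(x\cdot X_i)$. The vector $m$ thus differs from $N^{-1}\sum_i\xi_i\tanh(x\cdot X_i)$ by at most $K/N\le\alpha$ in mean square. Replacing $x$ by $u$ changes each coordinate by at most $(1+\Delta_1)|x-u|$.

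Now apply (5) with $h_i=\xi_i^\mu\tanh$ and $b=\beta$. For each $\mu$, the supremum has mean at most $4\beta\sqrt\alpha$, and it changes by at most $2/N$ when one site is altered. By the bounded-differences inequality, its maximum over $\mu$ has mean at most $4\beta\sqrt\alpha+\sqrt{2\ln K/N}\le C\sqrt\alpha$. Finally, $\bar m_\mu$ is $1$-Lipschitz, so $u$ may be replaced by $\beta q$. $\square$

### B.2 Proof of Proposition 1

The examples of a class are exchangeable, so $\mathbb E[P^\perp X\mid PX]=0$. Since $L''\le1$, (1) gives
$$F(x)\le F(Px)-\tfrac12(\beta^{-1}-\kappa)|P^\perp x|^2.\tag{6}$$
This proves (i), because $1/\kappa=1+1/\rho$.

For (ii), use $|y|\le L(y)\le|y|+\ln2$. The maximum of $F$ along a unit vector $w$ exceeds $\beta(\mathbb E|w\cdot\chi|)^2/(2\Lambda)$ by an amount in $[0,\ln2]$, where $\Lambda=1+r^2$. The squared mean $(\mathbb E|w\cdot\chi|)^2$ equals $(1+r^2)^2/2$ for $w\propto(1,1)$ and $1+r^4$ for $w\propto(1,r^2)$. Subtracting gives (ii). $\square$

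### B.3 Reduction for large data-sets

Call a sequence of arrays an *approximate maximizer* if $\mathcal A-F(x)\to0$ along it. By Theorem 1, $\beta\Pi q$ is one in probability, and $m_\mu$ may be replaced by $\bar m_\mu(\beta\Pi q)$. It therefore suffices to study approximate maximizers.

Since $F(0)=\ln2$ and $F(x)\le\ln2+|x|-|x|^2/(2\beta)$, we may assume $|x|\le R:=3\beta$. The same applies to $G_K$. All terms $o(1)$ below are uniform in such $x$ and in $K$.

The next lemma separates large and small coordinates, a device also used in [13].

**Lemma 3.** There are numbers $e_M\to0$ with the following property. For every unit vector $w\in\mathbb R^M$, the variable $\varepsilon\,w\cdot\chi/\sqrt\Lambda$ can be coupled, within $L^2$ distance $e_M$, to a variable
$$W=\sqrt\kappa\Big(\sum_jb_j\varepsilon_j+cZ+t\varepsilon\Big),\qquad \sum_jb_j^2+c^2=1,\quad0\le t\le sc .$$
Moreover, $M^{-1/2}|\sum_aw_a|\le c+e_M$. If $w$ is constant, one can take $W=U$.

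*Proof.* Obtain $\chi_a$ from a uniform sign $\varepsilon_a$ by changing $-1$ to $+1$ with probability $r$. Then
$$\Big\|w\cdot\chi-r\sum_aw_a-\sum_aw_a\varepsilon_a\Big\|_2\le\sqrt{2r}.\tag{7}$$
Let the $b_j$ be the coordinates of $w$ with $|w_a|>\sqrt r$. There are at most $1/r$ of them, so $|\sum_jb_j|\le r^{-1/2}$, and they contribute at most $\sqrt r$ to $r\sum_aw_a$.

Let $c$ be the Euclidean norm of the remaining coordinates, and let $t$ be $r$ times the modulus of their sum. Then $t\le r\sqrt M\,c\le sc$. Also $M^{-1/2}|\sum_aw_a|\le c+(Mr)^{-1/2}$, and $Mr\to\infty$.

By Lindeberg's theorem and the equality of second moments, the sum of $w_a\varepsilon_a$ over the remaining coordinates approaches $cZ$ in quadratic Wasserstein distance. This is uniform in $w$, since it holds along every sequence of vectors. Multiply by the independent sign $\varepsilon$ and use $\Lambda\to1/\kappa$. For constant $w$ and large $M$, there are no $b_j$, and $t=r\sqrt M\to s$. $\square$

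Apply Lemma 3 independently to each $x_\mu/|x_\mu|$, obtaining $W_\mu$ and $c_\mu$. The coupling errors are independent and centered, so they add in quadrature. Hence
$$F(x)=\mathbb EL\Big(\sum_\mu\frac{|x_\mu|B_\mu W_\mu}{\sqrt p}\Big)-\frac{|x|^2}{2\beta}+o(1),\qquad F(Px)=G_K(\lambda)+o(1).\tag{8}$$

We also need to compare $\bar m_\mu$ with $\lambda_\mu$. For some $c_0=c_0(\beta,d,\rho)>0$,
$$c_0|\lambda_\mu|-|P^\perp x|-o(1)\le|\bar m_\mu(x)|\le|\lambda_\mu|+o(1).\tag{9}$$
To see this, let $h$ be the contribution of the other classes to $x\cdot X$. It is symmetric, with $\mathbb E|h|\le R$. The function $T(y)=\mathbb E\tanh(h+y)$ is odd and $1$-Lipschitz, and
$$\bar m_\mu=p\,\mathbb E\,T\big(x_\mu\cdot\chi/\sqrt{p\Lambda}\big).$$
The upper bound in (9) follows from (7) and $r\sqrt{M/\Lambda}\le1$. If $x=Px$, the central limit theorem gives
$$|\bar m_\mu|=p\int_0^{|\lambda_\mu|\sqrt{\theta/p}}\mathbb E\,\mathrm{sech}^2\big(h+\lambda_\mu\sqrt{\kappa/p}\,Z+y\big)\,dy+o(1).$$
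The integrand is bounded below, by $\mathrm{sech}^2y\ge e^{-2|y|}$ and Jensen's inequality. The lower bound for general $x$ follows because $\bar m_\mu$ is $1$-Lipschitz.

### B.4 Proof of Theorem 2

Let $\rho\le\rho_*$. Since $t\varepsilon\preceq sc\,\varepsilon$, Lemma 1 gives $W_\mu\preceq U$. Put
$$\delta_\mu=1-\mathbb EW_\mu^2,\qquad D_\mu(y)=\mathbb E(U-y)_+-\mathbb E(W_\mu-y)_+\ge0 .$$
For smooth $h$ of polynomial growth, $\mathbb Eh(U)-\mathbb Eh(W_\mu)=\int h''D_\mu$. In particular,
$$\int D_\mu=\frac{\delta_\mu}2,\qquad \int y^2D_\mu\le\frac{\mathbb EU^4}{12}\le\frac14 .$$
So $D_\mu$ has mass at least $\delta_\mu/4$ on $|y|\le\delta_\mu^{-1/2}$.

In (8), replace the $W_\mu$ by copies of $U$, one at a time. At each step the remaining field has mean modulus at most $R$. By $L''(y)\ge e^{-2|y|}$ and Jensen's inequality, the $\mu$-th step gains at least $|x_\mu|^2\gamma(\delta_\mu)$, where
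$$\gamma(\delta)=\frac\delta4\exp\Big(-2R-\frac{2R}{\sqrt{p\delta}}\Big)$$
is positive and increasing for $\delta>0$, and $\gamma(0)=0$. Consequently
$$F(x)+\sum_\mu|x_\mu|^2\gamma(\delta_\mu)\le G_K(|x_1|,\dots,|x_K|)+o(1)\le\mathcal A^{\rm sup}+o(1).$$
Since $\mathcal A^{\rm unsup}\ge\mathcal A^{\rm sup}$, the difference of the pressures tends to zero.

Along an approximate maximizer, the sum on the left also tends to zero. For every $\delta_0>0$,
$$\sum_\mu|x_\mu|^2\delta_\mu\le R^2\delta_0+\gamma(\delta_0)^{-1}\sum_\mu|x_\mu|^2\gamma(\delta_\mu),$$
so $\sum_\mu|x_\mu|^2\delta_\mu\to0$. By (1) and Lemma 3, this sum equals $\theta|P^\perp x|^2+o(1)$. This proves (a).

Part (b) follows from Theorem 3, proved next, and the bounds
$$\mathcal A_{\rm mem}\ge\frac{\kappa\beta}2,\qquad \mathcal A_{\rm gen}\le\ln2+\frac{\kappa\beta}2(\mathbb E|Y|)^2.\qquad\square$$

### B.5 Proof of Theorem 3

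Put $\Psi(w,v)=\mathbb EL(\sqrt w+\sqrt vZ)$ and $f_v(y)=\mathbb E\,\mathrm{sech}^2(y+\sqrt vZ)$. The function $f_v$ is even, log-concave and strictly decreasing for $y>0$. With $y=\sqrt w$,
$$\partial_w\Psi=\frac12\int_0^1f_v(\tau y)\,d\tau,\qquad \partial_v\Psi=\frac12f_v(y).\tag{10}$$
Hence $\Psi$ is increasing and concave in $w$. Concavity in the squared field is also used in [13].

For $d=0$, the field in (8) has the law of $S+\sqrt vZ$. Here $v=\kappa\sum_\mu|x_\mu|^2c_\mu^2$, and $S$ is an independent weighted sum of signs. With $\ell=\kappa|x|^2$, we have $0\le v\le\ell$ and $\mathbb ES^2\le\ell-(1-s^2)v$. Jensen's inequality gives
$$F(x)\le\Psi\big(\ell-(1-s^2)v,\,v\big)-\frac\ell{2\kappa\beta}+o(1).\tag{11}$$
The same argument gives $G_K(\lambda)\le G_1(|\lambda|)$, which proves the supervised limit.

We claim that, for fixed $\ell>0$, the maximum over $v\in[0,\ell]$ in (11) is attained only at an endpoint. By (10), the $v$-derivative has the sign of $Q-(1-s^2)$, where
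$$\frac1Q=\int_0^1\frac{f_v(\tau y)}{f_v(y)}\,d\tau .$$
If $s\ge1$, the derivative is positive. If $s<1$, then $y$ decreases as $v$ increases, and the integrand has two monotonicity properties.

* It increases strictly with $y$. Indeed, $-f_v'/f_v$ is positive and nondecreasing for $y>0$.
* It does not increase with $v$. Indeed, $\partial_v\ln f_v=f_v''/(2f_v)$. The ratio $f_v''(y)/f_v(y)$ is the mean of $f_0''(z)/f_0(z)=4-6\,\mathrm{sech}^2z$ under the density proportional to $f_0(z)e^{-z^2/(2v)}\cosh(yz/v)$ on $z>0$. This function of $z$ increases, and the densities have a monotone likelihood ratio in $y$. So $f_v''/f_v$ is nondecreasing for $y>0$.

Thus $Q$ increases strictly with $v$, and the derivative can change sign only from negative to positive. This proves the claim.

The endpoints $v=\ell$ and $v=0$ give at most $\mathcal A_{\rm gen}$ and $\mathcal A_{\rm mem}$ respectively. Both values are attained in the limit, the first by $x=Px$ and the second by an array with one nonzero entry. This proves the unsupervised limit.

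If $\mathcal A_{\rm mem}>\mathcal A_{\rm gen}$, compactness in $(\ell,v)$ forces $v\to0$ along approximate maximizers. Lemma 3 gives $|\lambda_\mu|\le\sqrt{v/\kappa}+Re_M$, so by (9) the network does not learn.

Finally, for $K=1$ we have $F(x)=d\ln2+pF_0(x/\sqrt p)$, where $F_0$ is the functional at $d=0$. $\square$

### B.6 Proof of Theorem 4 and Corollary 1

Since $L'''$ is bounded, Lindeberg's replacement gives
$$\Big|\mathbb EL\Big(\sum_\mu\lambda_\mu V_\mu\Big)-\mathbb EL(|\lambda|Z)\Big|\le C\max_\mu|\lambda_\mu|\qquad(|\lambda|\le R),\tag{12}$$
where $C$ does not depend on $K$. Taking equal coordinates shows that $\liminf_{K\to\infty}\max G_K\ge\mathcal A_{\rm G}$.

Integrating the Fourier transform of $\mathrm{sech}^2$ twice gives
$$\ln\cosh y=\int_0^\infty(1-\cos ty)\,\nu(dt),\qquad \nu(dt)=\frac{dt}{t\sinh(\pi t/2)}.$$
Therefore
$$G_K(\lambda)=\ln2+\int_0^\infty\Big[1-\prod_\mu\widehat V(\lambda_\mu t)\Big]\nu(dt)-\frac{|\lambda|^2}{2\beta}.\tag{13}$$

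**(a)** Apply Lemma 2 to every factor in (13) except the one with the largest $|\lambda_\mu|$. This gives $G_K(\lambda)\le\mathcal A_{\rm G}-\Gamma(\max_\mu|\lambda_\mu|)$, where
$$\Gamma(y)=\int_0^\infty e^{-R^2t^2/2}\big[\widehat V(yt)-e^{-y^2t^2/2}\big]\nu(dt).$$
By Lemma 2 again, the continuous function $\Gamma$ is positive on $(0,R]$. So $\max G_K\to\mathcal A_{\rm G}$, and approximate maximizers satisfy $\max_\mu|\lambda_\mu|\to0$. Now apply (8) and (9). For the unsupervised network with $\rho\le\rho_*$, Theorem 2(a) shows that $Px$ is an approximate maximizer of the supervised problem whenever $x$ is one of the unsupervised problem, so the same conclusion holds.

**(b)** Suppose that $\max G_1>\mathcal A_{\rm G}$. Since $\max G_K\ge\max G_1$, (12) keeps $\max_\mu|\lambda_\mu|$ bounded away from zero along approximate maximizers. By (9), the supervised network learns, whatever $K$. So does the unsupervised network whenever its approximate maximizers satisfy $P^\perp x\to0$. By (6), this holds for $\beta<1/\kappa$.

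It remains to verify the supposition. We have $\mathbb EV^4=(3-2\theta^2)/p$, which is less than $3$ when $d<d_*$. Hence, for small $y\neq0$,
$$\mathbb EL(yV)-\mathbb EL(yZ)=\frac{3-\mathbb EV^4}{12}\,y^4+O(y^6)>0 .$$
The maximizers defining $\mathcal A_{\rm G}$ are nonzero for $\beta>1$. They tend to zero as $\beta\downarrow1$, because $L(y)<\ln2+y^2/2$ for $y\ne0$. So $\max G_1>\mathcal A_{\rm G}$ on an interval $(1,\beta_1)$, and we may take $\beta_1\le1/\kappa$.

**(c)** Put $v_\mu=\lambda_\mu^2$ and $\phi(v)=\widehat V(\sqrt v)$. The function $\phi$ is smooth on $[0,\infty)$, with bounded derivatives. Hence
$$E(y,z)=\frac{\phi'(y)\phi(z)-\phi(y)\phi'(z)}{y-z}$$
extends to a bounded continuous function. For $d>d_*$ it satisfies $E(0,0)=(\mathbb EV^4-3)/12>0$. By (13),
$$(\partial_{v_1}-\partial_{v_2})G_K=-(v_1-v_2)\int_0^\infty t^4E(v_1t^2,v_2t^2)\prod_{\mu>2}\phi(v_\mu t^2)\,\nu(dt).$$
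Suppose that, after relabeling, there are maximizers with $v_1>v_2$ for arbitrarily large $K$. By the proof of (a), $\max_\mu v_\mu\to0$. Along a subsequence, $\sum_\mu v_\mu$ tends to some $\bar v$. By dominated convergence, the integral tends to
$$E(0,0)\int_0^\infty t^4e^{-\bar vt^2/2}\,\nu(dt)>0 .$$
Moving a small amount from $v_1$ to $v_2$ would then increase $G_K$, a contradiction. The common amplitude is nonzero because $\lambda=0$ is not a maximizer for $\beta>1$. $\square$

*Proof of Corollary 1.* By (10), $\partial_w\Psi>\partial_v\Psi$ for $w>0$. Thus, for $y\ne0$,
$$\mathbb EL(yU)=\Psi(\theta y^2,\kappa y^2)>\Psi(0,y^2)=\mathbb EL(yZ).$$
At $d=0$ this gives $\max G_1>\mathcal A_{\rm G}$ for every $\beta>1$. The argument in (b) shows that the supervised network learns, and by Theorem 2(a) so does the unsupervised one when $\rho\le\rho_*$. When $\rho>\rho_*$, the bounds at the end of B.4 give $\mathcal A_{\rm mem}>\mathcal A_{\rm gen}$ for large $\beta$, and Theorem 3 applies. $\square$
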